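\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\x}{{\bm x}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\begin{center}
\textbf{\Large A Short Solution to the Quantum Symmetric\\[3pt] Simple Exclusion Process in the Continuum}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\bigskip
\noindent{\bf Abstract}\\
The steady fluctuations of the open Quantum Symmetric Simple Exclusion Process (Q-SSEP) are described at large size by functions indexed by loops and coupled by quadratic exchange relations. Bernard and Jin derived a recursive formula that any local solution of these relations must obey, and Biane proved that a solution exists. We give an elementary proof of both statements. When only one point of a loop moves, the relations prescribe the kinks of a piecewise affine function on $[0,1]$. This gives uniqueness and the recursive formula. Existence follows from a single geometric series in non-commuting variables: the resolvent identity produces the kinks, and the equality of left and right inverses produces the cyclic symmetry. We also observe that the locality hypothesis can be dropped.

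\tableofcontents

\section{Introduction}

Much of what is known about diffusive systems out of equilibrium was first learned from solvable models, above all from the symmetric simple exclusion process \cite{Derrida}. The open Q-SSEP \cite{BJ19} is a quantum counterpart of this process, in which one can also study the fluctuations of quantum coherences. In the steady state and at large size, these fluctuations are governed by a hierarchy of boundary value problems, one for each way of arranging finitely many points of an interval along a loop.

The main theorem of Bernard and Jin \cite[Theorem 1]{BJ21} expresses the solution of this hierarchy by a recursion on the number of points, under a locality hypothesis. As they point out, their argument shows that the recursion gives the only candidate, but not that the candidate satisfies every exchange relation. Existence was proved by Biane \cite{Biane} through an explicit sum over Schr\"oder trees, which he then identified with a free cumulant of indicator functions. Hruza and Bernard \cite{HB} found a shorter derivation. They sum products of loop functions over non-crossing partitions, derive the equations obeyed by these sums, and solve them in the steady state by $\min(x_1,\dots,x_P)$. See \cite{BB} for a review and \cite{Bernard26} for a recent formulation in terms of free processes.

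Our purpose is to prove the whole statement, namely existence, uniqueness and the recursive formula, by simpler means. We use no trees, no partitions and no consistency check between different exchanges, and we rely on no result from the works above.

Section \ref{sec:summary} states the problem and the results, and records which ideas are borrowed. Section \ref{sec:prelim} fixes notation and Section \ref{sec:solution} contains the proof. Section \ref{sec:locality} is a supplement which removes the locality hypothesis.

\section{Summary}\label{sec:summary}

\subsection{Context}

In the open Q-SSEP, fermions hop with Brownian amplitudes on a chain of $L$ sites whose ends touch reservoirs of densities $n_a$ and $n_b$. The density matrix $\rho$ is random, and so are the coherences $G_{ji}=\mathrm{Tr}(c_i^\dagger c_j\rho)$. According to \cite{BJ19,BJ21}, their dominant steady cumulants are those whose indices close into one loop. For a single cycle permutation $\sigma$ of $\{1,\dots,P\}$ and sites $i_1<\dots<i_P$ with $i_k/L\to x_k$, they behave as
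\[
\mathbb{E}\big[G_{i_{\sigma(1)}i_1}\cdots G_{i_{\sigma(P)}i_P}\big]^c\simeq L^{1-P}\,[\sigma](x_1,\dots,x_P).
\]
We take $n_a=0$ and $n_b=1$. Other densities multiply $[\sigma]$ by $(n_b-n_a)^P$ when $P\geq2$. As in \cite{BJ21}, the starting point is the system of stationarity conditions for the functions $[\sigma]$, and the lattice model plays no further role.

\subsection{Formulation of the problem}

A \emph{loop} is a single cycle permutation of $\{1,\dots,P\}$, with $P\geq 1$. Let $\tau_j$ be the transposition of $j$ and $j+1$, and write $\mu\circ\sigma:=\mu\sigma\mu^{-1}$. Cutting $\sigma$ at $j$ and $j+1$ gives the two cycles of $\tau_j\sigma$,
\[
\sigma_j^-=\big(j,\sigma(j),\dots,\sigma^{-1}(j+1)\big),\qquad
\sigma_j^+=\big(j+1,\sigma(j+1),\dots,\sigma^{-1}(j)\big).
\]
Let $X_P:=\{\x : 0<x_1<\dots<x_P<1\}$ and $\nabla_j:=\partial/\partial x_j$. The unknowns are real functions $[\sigma]$, one for each loop, of class $C^2$ on the closure of $X_P$. A cycle on a subset of the labels, such as $\sigma_j^\pm$, is viewed as a loop by relabeling that subset in increasing order, and its function is evaluated at the corresponding variables.

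A \emph{solution} is a family with $[(1)](x)=x$ that satisfies the following for all $P\geq2$.

\medskip\noindent
(i) \underline{\it Bulk relations}: $\sum_j\nabla_j^2[\sigma]=0$. The solution is \emph{local} if $\nabla_j^2[\sigma]=0$ for every $j$.

\medskip\noindent
(ii) \underline{\it Boundary conditions}:
\begin{equation}\label{eq:bdry}
[\sigma]\big|_{x_1=0}=[\sigma]\big|_{x_P=1}=0 .
\end{equation}

\noindent
(iii) \underline{\it Exchange relations}: on each face $x_j=x_{j+1}$,
\begin{align}
[\sigma]&=[\tau_j\circ\sigma],\label{eq:cont}\\
(\nabla_j-\nabla_{j+1})\big([\sigma]+[\tau_j\circ\sigma]\big)&=2\,\nabla_j[\sigma_j^-]\;\nabla_{j+1}[\sigma_j^+].\label{eq:glue}
\end{align}

\subsection{Summary of the results}

Theorem \ref{th:main} states that there is exactly one local solution, and that it is given by the formulas of Bernard and Jin:
\begin{align}
[\sigma](\x)&=\sum_{j=1}^{P-2}x_1\cdots x_j\,[\sigma]^o_{j+1}(\x)+x_1\cdots x_{P-1}(1-x_P)\,[\sigma]^o_P,\label{eq:sol}\\
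[\sigma]^o_{j+1}&=\nabla_{j+1}\cdots\nabla_1\sum_{k=1}^{j}
\big[(\tau_{k+1}\cdots\tau_j\circ\sigma)_k^-\big]\,\big[(\tau_{k+1}\cdots\tau_j\circ\sigma)_k^+\big].\label{eq:hole}
\end{align}
Here $1\leq j\leq P-1$, and the product $\tau_{k+1}\cdots\tau_j$ is the identity when $k=j$.

The proof lets one point of the loop run through $[0,1]$ while the others stay fixed. Conditions (i)--(iii) then describe a piecewise affine function with known kinks and zero boundary values (Lemma \ref{lem:moves}). Such a function can be written down at once (Lemma \ref{lem:green}). The one real difficulty is that the result must not depend on which point was moved. It is resolved in Lemma \ref{lem:exist} by defining the generating series $g$ of all loops through
\[
\int_0^1(\one+g-F_y)^{-1}\,dy=\one ,
\]
where $F_y$ is the formal sum of the points to the right of $y$. Finally, Proposition \ref{prop:local} shows that every solution is local.

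\subsection{Remarks and open questions}

Several ingredients have earlier sources. The hole coefficients $[\sigma]^o_{j+1}$, and the idea of propagating the exchange relations to the boundary, come from \cite{BJ21}. Our Lemma \ref{lem:moves} recasts the local moves of that paper with the points listed in loop order, as they are in \cite{HB}. The series $(\one+g-F_y)^{-1}$ was suggested by Biane's free cumulant formula \cite{Biane}: it is Anshelevich's generating function for the multivariate free Appell polynomials \cite{Ansh}, specialized to indicator functions. Commutative generating functions of free cumulants were applied to Q-SSEP in \cite{BBBH,BH}, where they encode the sum over all loops with given points. What we add is the observation that the non-commutative series is the slope of the loop functions, so that all the stationarity conditions can be read off from it directly.

We do not address the convergence of the lattice cumulants to a solution of (i)--(iii), nor the uniqueness of the invariant measure on the lattice. Neither is part of the theorem of \cite{BJ21}. It would be interesting to know whether a discrete version of the series helps with the first question.

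\section{Preliminaries}\label{sec:prelim}

\subsection{Loops and words}

A \emph{word} is a finite, possibly empty, sequence of points of $(0,1)$, called its letters. It is \emph{simple} if its letters are distinct. Commas denote concatenation, so that $w=(u,t,v)$ consists of the word $u$, the letter $t$ and the word $v$.

Replacing each letter of a non-empty simple word by its rank gives a loop $\sigma$ in cycle notation, and sorting the letters gives a point $\x\in X_P$. The pair $(\sigma,\x)$ determines the word up to rotation. Hence the formula
\begin{equation}\label{eq:dict}
[\sigma](\x)=g\big(x_1,x_{\sigma(1)},\dots,x_{\sigma^{P-1}(1)}\big)
\end{equation}
identifies families of functions $[\sigma]$ on the open simplices with rotation invariant functions $g$ on non-empty simple words. We write $g'(y,w):=\partial_y\, g(y,w)$ for the derivative in the first letter.

\subsection{Polynomials}\label{sec:poly}

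A function on $X_P$ that is affine in each variable separately is a polynomial of degree at most one in each variable. Indeed, this holds on any small box by interpolation between the corners, the polynomials of overlapping boxes agree, and $X_P$ is connected. For such functions, \eqref{eq:bdry}--\eqref{eq:glue} are polynomial identities, so it is enough to check them at interior points of the faces.

The \emph{hole coefficients} of such a polynomial $Q$ are $Q^o_{j+1}:=\nabla_j\cdots\nabla_1Q|_{x_{j+1}=0}$. For $P\geq 2$, sorting the monomials by the first variable they omit gives
\[
Q=Q|_{x_1=0}+\sum_{j=1}^{P-2}x_1\cdots x_j\,Q^o_{j+1}+x_1\cdots x_{P-1}\,\nabla_{P-1}\cdots\nabla_1Q .
\]
Suppose that $Q$ satisfies \eqref{eq:bdry}. Then the first term is zero. The last derivative is an affine function of $x_P$ vanishing at $1$, so it equals $(1-x_P)Q^o_P$. Thus $Q$ has the form \eqref{eq:sol}.

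\section{Solution in the continuum}\label{sec:solution}

\subsection{Moving one point}

We first restate the problem in one variable.

\begin{lemma}\label{lem:moves}
A rotation invariant function $g$ corresponds under \eqref{eq:dict} to a local solution if and only if $g(y)=y$ and, for every non-empty simple word $w$:
\begin{itemize}
\item[(a)] $y\mapsto g(y,w)$ extends to a continuous function on $[0,1]$ that vanishes at $0$ and $1$ and is affine on each interval cut out by the letters of $w$;
\item[(b)] at each letter $t$ of $w=(u,t,v)$, its slope drops by
\begin{equation}\label{eq:kink}
g'(t^-,w)-g'(t^+,w)=g'(t,u)\,g'(t,v).
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
By rotation invariance, any point of a loop can play the role of $y$. So being affine on each interval is locality, and vanishing at $0$ and $1$ is \eqref{eq:bdry}.

Let $t$ be the $j$-th smallest letter of $w=(u,t,v)$, and let $\sigma$ be the loop of $(y,w)$ for $y$ just below $t$. When $y$ passes $t$, the two letters exchange ranks. Thus
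\[
g(y,w)=\begin{cases}
[\sigma]\ \text{ at }(x_j,x_{j+1})=(y,t), & y\text{ just below }t,\\
[\tau_j\circ\sigma]\ \text{ at }(x_j,x_{j+1})=(t,y), & y\text{ just above }t.
\end{cases}
\]
Every $\sigma$, every $j$ and every interior point of the face $x_j=x_{j+1}$ arise in this way. So continuity at the letters is \eqref{eq:cont}.

Assume \eqref{eq:cont}. Differentiating it along the face gives $(\nabla_j+\nabla_{j+1})([\sigma]-[\tau_j\circ\sigma])=0$ there. Adding this to the left side of \eqref{eq:glue} turns that side into
\[
2\big(\nabla_j[\sigma]-\nabla_{j+1}[\tau_j\circ\sigma]\big)=2\big(g'(t^-,w)-g'(t^+,w)\big).
\]
The cycles $\sigma_j^-$ and $\sigma_j^+$ are the loops of $(y,u)$ and $(t,v)$, so the right side of \eqref{eq:glue} is $2g'(t,u)g'(t,v)$. Hence \eqref{eq:glue} is \eqref{eq:kink}.
\end{proof}

\begin{lemma}\label{lem:green}
A local solution satisfies, for every non-empty simple word $w$,
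\begin{equation}\label{eq:green}
g(y,w)=\sum_{w=(u,t,v)}\big(\min(y,t)-yt\big)\,g'(t,u)\,g'(t,v).
\end{equation}
In particular, there is at most one local solution.
\end{lemma}

\begin{proof}
The function $y\mapsto\min(y,t)-yt$ vanishes at $0$ and $1$, and its only kink is a unit drop of slope at $t$. By Lemma \ref{lem:moves}, the difference of the two sides of \eqref{eq:green} is affine on $[0,1]$ and vanishes at both ends, so it is zero. The right side involves only words shorter than $(y,w)$, which gives uniqueness by induction.
\end{proof}

\subsection{Generating function}

Consider real functions on the set of all words, simple or not, with the associative product
\[
(AB)(w):=\sum_{w=(u,v)}A(u)\,B(v).
\]
These are formal power series in non-commuting variables, one variable for each point of $(0,1)$. The unit $\one$ is the indicator of the empty word $\emptyset$. If $A(\emptyset)=0$, then $\sum_{k\geq0}A^k$ is a finite sum on each word and is a two-sided inverse of $\one-A$. Integrals of series are taken word by word.

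\begin{lemma}\label{lem:exist}
A local solution exists.
\end{lemma}

\begin{proof}
For $y\in[0,1]$, let $F_y$ be the indicator of the one-letter words $(t)$ with $t>y$. For a series $g$ with $g(\emptyset)=0$, set
\[
H_y:=(\one+g-F_y)^{-1}=\sum_{k\geq0}(F_y-g)^k .
\]
Each $H_y(w)$ is a step function of $y$ that can jump only at the letters of $w$. We have $H_y(\emptyset)=1$. For $w\neq\emptyset$, the value $H_y(w)$ is $-g(w)$ plus terms that involve $g$ only on shorter words. We can therefore define $g(w)$, by induction on the length of $w$, so that
\begin{equation}\label{eq:norm}
\int_0^1H_y\,dy=\one .
\end{equation}

Integrate the identities $(\one+g-F_y)H_y=\one=H_y(\one+g-F_y)$ over $y$. By \eqref{eq:norm},
\[
\int_0^1F_yH_y\,dy\;=\;g\;=\;\int_0^1H_yF_y\,dy .
\]
Evaluating the first equality on the word $(x,w)$ and the second on $(w,x)$ gives
\begin{equation}\label{eq:key}
g(x,w)=\int_0^xH_y(w)\,dy=g(w,x).
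\end{equation}
So $g$ is rotation invariant, $g(x)=x$, and $g'(x,w)=H_x(w)$ whenever $x$ is not a letter of $w$. Condition (a) of Lemma \ref{lem:moves} also follows from \eqref{eq:key}, the vanishing at $1$ being \eqref{eq:norm}.

For (b), let $w=(u,t,v)$ be simple, and choose $y<t<z$ so that $t$ is the only letter of $w$ in $[y,z]$. The resolvent identity $H_y-H_z=H_y(F_y-F_z)H_z$, evaluated on $w$, reads
\[
H_y(w)-H_z(w)=H_y(u)\,H_z(v)=H_t(u)\,H_t(v).
\]
This is \eqref{eq:kink}.
\end{proof}

\subsection{Synthesis}

It remains to read the hole coefficients from \eqref{eq:green}.

\begin{theorem}\label{th:main}
The stationarity conditions (i)--(iii) have exactly one local solution. For every loop $\sigma$ with $P\geq2$ points, $[\sigma]$ is the polynomial \eqref{eq:sol}, and its hole coefficients $[\sigma]^o_{j+1}=\nabla_j\cdots\nabla_1[\sigma]|_{x_{j+1}=0}$ are given by \eqref{eq:hole} for $j=1,\dots,P-1$.
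\end{theorem}

\begin{proof}
Uniqueness and existence are Lemmas \ref{lem:green} and \ref{lem:exist}, and \eqref{eq:sol} was obtained in Section \ref{sec:poly}. To prove \eqref{eq:hole}, take $\x\in X_P$ and rotate the word in \eqref{eq:dict} so that $[\sigma](\x)=g(x_{j+1},w)$. For $k\neq j+1$, write $w=(u_k,x_k,v_k)$ and set $K_k:=g'(x_k,u_k)\,g'(x_k,v_k)$. On $X_P$ this is a polynomial independent of $x_k$ and $x_{j+1}$. Formula \eqref{eq:green} becomes the polynomial identity
\[
[\sigma]=(1-x_{j+1})\sum_{k\leq j}x_kK_k+x_{j+1}\sum_{k>j+1}(1-x_k)K_k .
\]
Setting $x_{j+1}=0$ and applying $\nabla_j\cdots\nabla_1$, we get
\begin{equation}\label{eq:holeK}
[\sigma]^o_{j+1}=\sum_{k=1}^j\Big(\prod_{i\leq j,\ i\neq k}\nabla_i\Big)K_k .
\end{equation}

This is \eqref{eq:hole} up to the names of the variables. Indeed, slide the first letter of $(x_{j+1},w)$ down to a position $y$ just above $x_k$. Its rank becomes $k+1$, and the ranks of $x_{k+1},\dots,x_j$ go up by one. This relabeling is the permutation $\tau_{k+1}\cdots\tau_j$, so the loop of $(y,w)$ is $\pi:=\tau_{k+1}\cdots\tau_j\circ\sigma$. The cycles $\pi_k^-$ and $\pi_k^+$ are the loops of $(x_k,v_k)$ and $(y,u_k)$. Hence
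\[
K_k=\Big(\nabla_k\nabla_{k+1}\big([\pi_k^-][\pi_k^+]\big)\Big)(x_1,\dots,x_k,y,x_{k+1},\dots,x_j,x_{j+2},\dots,x_P).
\]
The variables differentiated in \eqref{eq:holeK} fill the slots $1,\dots,j+1$ other than $k$ and $k+1$, while $x_{j+2},\dots,x_P$ stay in their own slots. So the $k$-th term of \eqref{eq:holeK} is $\nabla_{j+1}\cdots\nabla_1\big([\pi_k^-][\pi_k^+]\big)$.
\end{proof}

\subsection{Examples}

For computations it is quickest to use \eqref{eq:green} with $y=x_1$, where $\min(y,t)-yt=x_1(1-t)$. A loop with $P$ points is then a sum of $P-1$ terms. We find $[(12)]=x_1(1-x_2)$ and
\begin{align*}
[(123)]=[(132)]&=x_1\big\{(1-x_2)-x_2\big\}(1-x_3)=x_1(1-2x_2)(1-x_3),\\
[(1234)]&=x_1\big\{(1-x_2)(1-2x_3)-x_2(1-x_3)-x_2(1-2x_3)\big\}(1-x_4)\\
&=x_1(1-3x_2-2x_3+5x_2x_3)(1-x_4),\\
[(1324)]&=x_1\big\{-2x_2(1-x_3)+(1-x_2)(1-x_3)-x_2(1-2x_3)\big\}(1-x_4)\\
&=x_1(1-4x_2-x_3+5x_2x_3)(1-x_4).
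\end{align*}
These agree with the polynomials listed in \cite{BJ21,Biane}.

\section{Locality}\label{sec:locality}

Once a local solution is known to exist, the classical energy argument for the Laplace equation excludes any other solution.

\begin{proposition}\label{prop:local}
Every solution of (i)--(iii) is the local solution of Theorem \ref{th:main}.
\end{proposition}

\begin{proof}
The two solutions agree for $P=1$. Suppose that they agree on loops with fewer than $P$ points, and let $d_\sigma$ be their difference on a loop $\sigma$ with $P$ points. Each $d_\sigma$ is harmonic, so Green's identity gives
\[
\sum_\sigma\int_{X_P}|\nabla d_\sigma|^2=\int_{\partial X_P}\sum_\sigma d_\sigma\,\partial_nd_\sigma ,
\]
where $\partial_n$ is the outward normal derivative. The faces $x_1=0$ and $x_P=1$ contribute nothing, by \eqref{eq:bdry}. On the face $x_j=x_{j+1}$ we have $\partial_n=(\nabla_j-\nabla_{j+1})/\sqrt2$ and, by \eqref{eq:cont}, $d_\sigma=d_{\tau_j\circ\sigma}$. Averaging over the involution $\sigma\mapsto\tau_j\circ\sigma$, we obtain on this face
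\[
\sum_\sigma d_\sigma\,\partial_nd_\sigma=\frac12\sum_\sigma d_\sigma\,\partial_n\big(d_\sigma+d_{\tau_j\circ\sigma}\big)=0,
\]
because the right side of \eqref{eq:glue} is the same for both solutions. Hence each $d_\sigma$ is constant, and it is zero by \eqref{eq:bdry}.
\end{proof}

\end{document}
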